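\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Orth}{\mathrm O}
\newcommand{\TO}{\widetilde{\mathrm O}}
\newcommand{\Kthree}{\mathrm{K3}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title{Moduli of symplectic fourfolds and sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gritsenko, Hulek and Sankaran
that deformation $\Kthree^{[2]}$ manifolds with a split polarisation
of degree $2d$ have a moduli space of general type for $d\ge 12$, and
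of non-negative Kodaira dimension for $d=9$ and $d=11$. A single
formula for a vector in $E_7$ replaces their analytic estimates and
both of their computer calculations.
\end{abstract}

\section{Introduction}\label{sec:intro}

A deformation $\Kthree^{[2]}$ manifold is a compact K\"ahler fourfold
$X$ that can be deformed to the Hilbert scheme of two points on a
$\Kthree$ surface. The Beauville form makes $H^2(X,\ZZ)$ into an even
lattice. An ample class $h$ has degree $2d$ if $h^2=2d$ in this
lattice, and it is called split if $(h,H^2(X,\ZZ))=\ZZ$. The main
theorem of Gritsenko, Hulek and Sankaran~\cite{GHS2} says that every
component of the moduli space of such pairs $(X,h)$ is of general type
if $d\ge 12$, and has non-negative Kodaira dimension if $d=9$ or $11$.
The purpose of this paper is to prove that result, stated below as
Theorem~\ref{main}, more simply.

We keep the general strategy of \cite{GHS2}, which is to apply the low
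weight cusp form trick of~\cite{GHS1} to a quasi pull-back of the
Borcherds form $\Phi_{12}$. For general type one then needs a vector
$l\in E_7$ with $l^2=2d$ such that the number of roots orthogonal to
$l$ lies between $2$ and~$14$. Finding it is the hard part
of~\cite{GHS2}. There the problem is reduced to an inequality between
the representation numbers of $D_6$, $A_5$ and $A_1\oplus D_4$. The
inequality is proved for $d>102$ from a version of Siegel's formula in
odd rank, with calculations of local densities and bounds for
$L$-values. One computer calculation treats $20\le d\le 102$ and
$d=17$, and another finds vectors for the nine degrees that are left.
Peterson and Sankaran~\cite{PS} later confirmed the search by an
exhaustive one, and observed that for some degrees no construction of
$l$ was known.

All of this can be replaced by the following recipe. Write
$4d-18=a^2+b^2+c^2$ with $c$ even, and in the usual coordinates on
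$E_8\supset E_7$ take
\[
l=\Bigl(0,\ 1,\ 2,\ 2,\ \frac{b+a}2,\ \frac{b-a}2,\
\frac c2,\ \frac c2\Bigr).
\]
For $d\ge 12$ every representation gives a suitable vector, with the
sole exception of $50=5^2+5^2+0^2$, in place of which one uses
$3^2+5^2+4^2$. The same formula deals with $d=9$ and $d=11$.

Sums of three squares have been used in related problems: by
Gritsenko, Hulek and Sankaran for O'Grady's tenfolds~\cite{GHS3}, by
Tanimoto and V\'arilly-Alvarado for special cubic
fourfolds~\cite{TVA}, and by Barros, Beri, Brakkee and
Flapan~\cite{BBBF} for other dimensions and polarisations. The last of
these papers is the closest in method. It limits the number of roots
by asking for distinct squares, which are not always available. The
new point here is the choice of the fixed part $(0,1,2,2)$. It leaves
a number congruent to $2$ modulo~$4$, which is always a sum of three
squares, and it keeps the number of roots small even if some of the
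squares coincide or vanish.

In Section~\ref{sec:periods} we pass from the moduli space to a
modular variety. In Section~\ref{sec:forms} we construct the cusp form
attached to $l$ and show that it vanishes on the ramification divisor.
In Section~\ref{sec:squares} we count the roots orthogonal to~$l$.
Apart from standard facts about moduli, lattices and modular forms, we
quote only the low weight cusp form trick and the properties of
$\Phi_{12}$, both of which \cite{GHS2} also quotes, and Legendre's
three-square theorem. No result of \cite{GHS2} is assumed.

\section{Periods of symplectic fourfolds}\label{sec:periods}

For an even lattice $L$ we write $D(L)=L^\vee/L$ for the discriminant
group and $\TO(L)$ for the group of isometries that act trivially on
it. If $L$ has signature $(2,n)$, let $\cD_L$ be one of the two
components of
\[
\Omega_L=\{[Z]\in\PP(L\otimes\CC)\mid (Z,Z)=0,\ (Z,\overline Z)>0\},
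\]
and let $\Orth^+(L)$ be the group of isometries that preserve $\cD_L$.
Except in the statement of Theorem~\ref{trick}, we shall always take
\[
L=2U\oplus 2E_8(-1)\oplus\latt{-2}\oplus\latt{-2d},
\qquad \Gamma=\TO(L)\cap\Orth^+(L),
\]
so that $\Gamma\backslash\cD_L$ is a quasi-projective variety of
dimension~$20$.

By Viehweg~\cite{Vi}, deformation $\Kthree^{[2]}$ manifolds with a
split polarisation of degree $2d$ have a quasi-projective coarse
moduli space. Let $\cM_{2d}$ be any irreducible component of it. The
following comparison is standard (compare~\cite{GHS2}), and we recall
the argument.

\begin{proposition}\label{period}
We have $\kappa(\cM_{2d})\ge\kappa(\Gamma\backslash\cD_L)$, and
$\dim\cM_{2d}=20$.
\end{proposition}

\begin{proof}
The Beauville lattice is $L_2=3U\oplus 2E_8(-1)\oplus\latt{-2}$
(see~\cite{Be}). By Eichler's criterion \cite[\S10]{E}, the vectors
$h\in L_2$ with $h^2=2d$ and $(h,L_2)=\ZZ$ form a single orbit under
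$\Orth(L_2)$. We fix such an $h$ in a copy of $U$, so that
$h^\perp\cong L$, and use only markings that send the polarisation
to~$h$.

Two such markings differ by an isometry $g$ of $L_2$ fixing $h$. Any
$y\in L^\vee$ is the orthogonal projection of some $x\in L_2^\vee$,
because $L$ is primitive in $L_2$. As $D(L_2)$ has order $2$, we get
$gy-y=gx-x\in L_2\cap h^\perp=L$. Thus $g|_L\in\TO(L)$, and the periods
define a holomorphic map
\[
\varphi\colon\cM_{2d}\longrightarrow
\TO(L)\backslash\Omega_L=\Gamma\backslash\cD_L .
\]
The equality holds because the reflection in a vector of square $2$
lies in $\TO(L)$ and exchanges the components of $\Omega_L$. Locally
the moduli space is a finite quotient of the deformation space of
$(X,h)$, which the local Torelli theorem~\cite{Be} identifies with an
open subset of $\Omega_L$. So $\cM_{2d}$ has dimension $20$ and
$\varphi$ is open.

The Hilbert scheme provides a smooth quasi-projective variety $H$ that
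carries a polarised family and dominates $\cM_{2d}$. After a finite
\'etale cover, its monodromy lies in a torsion-free subgroup of finite
index in $\Gamma$. The period map of $H$ is then algebraic by Borel's
theorem~\cite{Bl}. Hence the graph of $\varphi$ is constructible over
a dense Zariski open set, and $\varphi$ is a dominant rational map
between varieties of the same dimension. Pulling back pluricanonical
forms gives the inequality.
\end{proof}

\section{Cusp forms and roots}\label{sec:forms}

The rest of the paper is occupied by the proof of the following
result.

\begin{theorem}[Gritsenko, Hulek and Sankaran]\label{main}
If $d\ge 12$ then $\cM_{2d}$ is of general type. If $d=9$ or $d=11$
then $\kappa(\cM_{2d})\ge 0$.
\end{theorem}

By a modular form of weight $k$ and character $\det$ for $\Gamma$ we
mean a holomorphic function $F$ on the affine cone $\cD_L^\bullet$ that
is homogeneous of degree $-k$ and satisfies $F(gZ)=\det(g)F(Z)$ for
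$g\in\Gamma$. It has a Fourier expansion at each rational isotropic
line, and by the Koecher principle the indices that occur have
non-negative square. It is a cusp form if they all have positive
square. We write $S_k(\Gamma,\det)$ for the space of cusp forms and
$\sigma_r$ for the reflection in a vector~$r$.

\begin{theorem}[{\cite[Theorem 1.1]{GHS1},
\cite[Theorem 1.2]{Ma}}]\label{trick}
Let $L$ be a lattice of signature $(2,n)$ with $n\ge 9$, and let
$\Gamma$ have finite index in $\Orth^+(L)$.
\begin{itemize}
\item[\rm(i)] If $S_n(\Gamma,\det)\ne0$ then
$\kappa(\Gamma\backslash\cD_L)\ge0$.
\item[\rm(ii)] Suppose that no $g\in\Gamma$ satisfies $(g+1)^3=0$.
Suppose also that for some $k<n$ there is a non-zero
$F\in S_k(\Gamma,\det)$ that vanishes on $r^\perp$ whenever $r\in L$,
$r^2<0$ and one of $\pm\sigma_r$ lies in $\Gamma$. Then
$\Gamma\backslash\cD_L$ is of general type.
\end{itemize}
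\end{theorem}

The divisors $r^\perp$ in (ii) make up the ramification divisor of
$\cD_L\to\Gamma\backslash\cD_L$, by \cite[Corollary 2.13]{GHS1}. The
first hypothesis in (ii) rules out irregular cusps, which can occur
only if $\Gamma$ contains the negative of an Eichler transvection
\cite[Proposition 3.1 and Corollary 6.5]{Ma}. For our group it holds
as soon as $d>4$, because $(g+1)^3$ acts on
$D(L)\cong\ZZ/2\oplus\ZZ/2d$ as multiplication by~$8$.

Let $\Lambda=2U\oplus3E_8(-1)$. A root is a vector of square $2$ in a
positive definite lattice, or of square $-2$ in a sublattice of
$\Lambda$. Borcherds~\cite{Bo} constructed a modular form $\Phi_{12}$
of weight $12$ and character $\det$ for $\Orth^+(\Lambda)$ that
vanishes to order $1$ along $s^\perp$ for every root $s\in\Lambda$, and
nowhere else (see also~\cite{BKPS}).

We regard $E_7$ as the orthogonal complement of a root $v\in E_8$.
Suppose that $l\in E_7$ has $l^2=2d$ and is orthogonal to exactly $2p$
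roots of $E_7$. The vectors $v$ and $l$, placed in the last summand of
$\Lambda$, give an embedding $L\subset\Lambda$, and we choose components
so that $\cD_L\subset\cD_\Lambda$. The lattice $K=L^\perp\subset\Lambda$
is negative definite of rank $6$ and has $2p$ roots, say
$\pm s_1,\dots,\pm s_p$. The quasi pull-back of~\cite{BKPS} is
\[
F_l=\frac{\Phi_{12}}{P}\bigg|_{\cD_L^\bullet},
\qquad\text{where}\quad P(Z)=\prod_{i=1}^p(Z,s_i).
\]
The next proposition and its proof are known: see \cite{BKPS},
\cite{Ko} and \cite[\S8]{GHS4}.

\begin{proposition}\label{cusp}
If $p\ge1$ then $F_l$ is a non-zero element of
$S_{12+p}(\Gamma,\det)$. It vanishes on $s^\perp\cap\cD_L^\bullet$ for
every root $s\in\Lambda\setminus K$.
\end{proposition}

\begin{proof}
The function $\Phi_{12}/P$ is holomorphic on $\cD_\Lambda^\bullet$ and
homogeneous of degree $-12-p$. Its zero set is the locally finite union
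of the $s^\perp$ for roots $s\notin K$, and none of these contains
$\cD_L^\bullet$. This gives the last assertion and shows that
$F_l\ne0$.

Extend $g\in\Gamma$ to an isometry $\tilde g$ of $\Lambda\otimes\QQ$ by
the identity on $K$. If $x\in\Lambda$, its projection $y$ to
$L\otimes\QQ$ lies in $L^\vee$, so $\tilde gx-x=gy-y\in L$. Therefore
$\tilde g\in\Orth^+(\Lambda)$. Since $\tilde g$ preserves $P$ and
$\det\tilde g=\det g$, the form $F_l$ is modular with character $\det$.

Let $f\in L$ be a non-zero isotropic vector. Choose an isotropic
$f'\in L\otimes\QQ$ with $(f,f')=1$, and let $V$ be the orthogonal
complement of $f$ and $f'$ in $L\otimes\QQ$. In the tube domain
coordinates
\[
Z=f'+z+w-\tfrac12(z^2+w^2)f,\qquad
z\in V\otimes\CC,\quad w\in K\otimes\CC,
\]
the subdomain $\cD_L$ is given by $w=0$, we have $P(Z)=P(w)$, and
\[
\Phi_{12}=\sum C(\lambda,\nu)\,e^{2\pi i((\lambda,z)+(\nu,w))},
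\]
where $\lambda\in V$, $\nu\in K\otimes\QQ$ and $\lambda^2+\nu^2\ge0$.
Taking the part of degree $p$ in the Taylor expansion in $w$, we find
\[
P(w)F_l(z)=\frac{(2\pi i)^p}{p!}
\sum C(\lambda,\nu)\,(\nu,w)^p\,e^{2\pi i(\lambda,z)}.
\]
As $p\ge1$, only terms with $\nu\ne0$ contribute, and for these
$\lambda^2\ge-\nu^2>0$. So $F_l$ is a cusp form.
\end{proof}

To show that $F_l$ vanishes on a ramification divisor we look for a
root outside $K$ that defines it. This idea comes from \cite{GHS1}; in
\cite{GHS3} and \cite{BBBF} it is carried out with tables of lattices
of small determinant. A rough count of roots is enough, and we obtain
one from Poisson summation, in the manner of the linear programming
bounds of~\cite{CE}.

\begin{lemma}\label{poisson}
An even positive definite lattice $M$ of rank $7$ with $\det M\le8$
has more than $30$ roots.
\end{lemma}

\begin{proof}
Apply the operator $4+\frac1\pi\frac{d}{dt}$ to the identity
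\[
\sum_{x\in M}e^{-\pi tx^2}
=\frac{t^{-7/2}}{\sqrt{\det M}}\sum_{y\in M^\vee}e^{-\pi y^2/t}
\]
and put $t=\frac12$. The result is
\[
\sum_{x\in M}(4-x^2)e^{-\pi x^2/2}
=\frac{2^{7/2}}{\sqrt{\det M}}
\sum_{y\in M^\vee}\Bigl(4-\frac7\pi+4y^2\Bigr)e^{-2\pi y^2}.
\]
On the left only $0$ and the roots give positive terms. On the right
all terms are positive, and we keep the one with $y=0$. If there are
$N$ roots, this yields $4+2Ne^{-\pi}\ge4(4-7/\pi)>7$. Hence
$N>\frac32e^\pi>30$.
\end{proof}

\begin{proposition}\label{ramification}
Suppose that $1\le p\le7$. If $r\in L$, $r^2<0$ and one of
$\pm\sigma_r$ lies in $\Gamma$, then $F_l$ vanishes on $r^\perp$.
\end{proposition}

\begin{proof}
If $\sigma_r\in\Gamma$, this follows from $F_l(\sigma_rZ)=-F_l(Z)$.

If $g=-\sigma_r\in\Gamma$, extend it to an involution $\tilde g$ of
$\Lambda$ as in the proof of Proposition~\ref{cusp}. The fixed lattice
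\[
M=\Lambda\cap\bigl(\QQ r\oplus (K\otimes\QQ)\bigr)
\]
is negative definite of rank $7$, and $T=M^\perp$ has rank $21$. Since
$\Lambda$ is unimodular, $D(M)\cong D(T)$ and every element of $M^\vee$
is the projection $\frac12(x+\tilde gx)$ of some $x\in\Lambda$. Thus
$2M^\vee\subset M$, and $D(M)\cong D(T)\cong(\ZZ/2)^\rho$, where
$21-\rho$ is the rank modulo $2$ of the bilinear form on~$T$.

The form on $L$ has rank $20$ modulo $2$, and restriction to a
hyperplane lowers the rank by at most $2$. Now $T$ contains
$L\cap r^\perp$, which is primitive of corank $1$ in $L$. So
$21-\rho\ge18$, that is, $|\det M|\le8$.

By Lemma~\ref{poisson} applied to $M(-1)$, there are more than $30$
roots in $M$, while $K$ has at most $14$. Choose a root
$s\in M\setminus K$. Its projection to $L\otimes\QQ$ is a non-zero
multiple of $r$, so $s^\perp$ and $r^\perp$ agree on $\cD_L^\bullet$.
By Proposition~\ref{cusp}, $F_l$ vanishes there.
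\end{proof}

\begin{remark}
In \cite{GHS2} this vanishing is deduced from the character alone. If
$-\sigma_r\in\Gamma$ and the weight is $k$, the character gives
$(-1)^kF_l=-F_l$ on $r^\perp$. That suffices for even $k$, but an
argument such as the one above is needed for odd weights such as~$19$.
\end{remark}

\section{Sums of three squares}\label{sec:squares}

It remains to find $l$. We realise $E_8$ as the set of vectors in
$\ZZ^8\cup(\ZZ+\frac12)^8$ whose coordinates have even sum, and we take
$v=e_7-e_8$. Up to sign, the roots of $E_7=v^\perp$ are
\[
e_j\pm e_i\quad(1\le i<j\le6),\qquad e_7+e_8,\qquad
\tfrac12(\varepsilon_1,\dots,\varepsilon_6,1,1),
\]
where $\varepsilon_i=\pm1$ and $\varepsilon_1\cdots\varepsilon_6=1$.

Legendre's theorem states that a positive integer is a sum of three
squares unless it has the form $4^i(8j+7)$: see
\cite[Chapter IV, Appendix]{Se}. For $d\ge5$ the number $4d-18$ is
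positive and congruent to $2$ modulo $4$. It is therefore a sum of
three squares, exactly two of which are odd:
\begin{equation}\label{abc}
4d-18=a^2+b^2+c^2,\qquad
1\le a\le b\ \text{ odd},\qquad c\ge0\ \text{ even}.
\end{equation}
We put
\begin{equation}\label{vector}
l=\Bigl(0,\ 1,\ 2,\ 2,\ \frac{b+a}2,\ \frac{b-a}2,\
\frac c2,\ \frac c2\Bigr).
\end{equation}
The coordinates are integers, their sum $5+b+c$ is even and the last
two are equal, so $l\in E_7$. Moreover
$l^2=9+\frac12(a^2+b^2+c^2)=2d$.

Define an even function $m$ on $\ZZ$ by
\[
\begin{array}{c|ccccccc}
|t|&0&1&2&3&4&5&\ge6\\ \hline
m(t)&2&2&1&1&2&1&0
\end{array}
\]
and put $\mu(x,y)=m(x+y)+m(x-y)$.

\begin{lemma}\label{count}
The vector \eqref{vector} is orthogonal to exactly $2p$ roots of $E_7$,
where
\[
p=1+\delta+\mu(a,b)+\mu(a,c)+\mu(b,c),
\]
with $\delta=1$ if $c=0$ and $\delta=0$ otherwise. In particular
$p\ge1$.
\end{lemma}

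\begin{proof}
Among the $e_j\pm e_i$ with $i<j\le4$, only $e_4-e_3$ is orthogonal
to~$l$. The roots $e_6\pm e_5$ are not, because $a$ and $b$ are
non-zero. The root $e_7+e_8$ contributes $\delta$.

For $r=e_5\pm e_i$ with $i\le4$ we have $2(l,r)=b+a+t$, where $t$ runs
through
\[
0,\ 0,\ \pm2,\ \pm4,\ \pm4.
\]
Each even integer $t$ appears $m(t)$ times in this list, so these roots
contribute $m(b+a)$. In the same way the roots $e_6\pm e_i$ with
$i\le4$ contribute $m(b-a)$. Together they give $\mu(a,b)$.

For $r=\frac12(\varepsilon_1,\dots,\varepsilon_6,1,1)$ the signs
$\varepsilon_2,\dots,\varepsilon_6$ may be chosen freely, and
$2(l,r)=c+u+t$. Here
$u=\varepsilon_5\frac{b+a}2+\varepsilon_6\frac{b-a}2$ runs through
$\pm a,\pm b$, and independently
$t=\varepsilon_2+2\varepsilon_3+2\varepsilon_4$ runs through
\[
\pm1,\ \pm1,\ \pm3,\ \pm5.
\]
Each odd integer $t$ appears $m(t)$ times in this list, so these roots
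contribute $\mu(a,c)+\mu(b,c)$.
\end{proof}

\begin{proposition}\label{seven}
If $d\ge12$ and $(a,b,c)\ne(5,5,0)$ is a solution of \eqref{abc}, then
$p\le7$.
\end{proposition}

\begin{proof}
We have $a^2+b^2+c^2\ge30$. Note that $\mu(x,y)\le2$ if $x+y\ge6$, and
that $m(t)\le1$ for odd $t\ge3$.

\smallskip
1. Let $c=0$, so that $p=2+\mu(a,b)+2m(a)+2m(b)$. If $b\le5$ then
$(a,b)=(3,5)$ and $p=2+1+2+2=7$. If $b\ge7$ then $p=2+0+4+0$ for $a=1$,
and $p\le2+2+2+0$ for $a\ge3$.

\smallskip
2. Let $c=2$. Then $b\ge5$, so $\mu(a,b)\le2$ and
$\mu(b,2)=m(b-2)\le1$. Also $\mu(a,2)=m(a+2)+m(a-2)\le3$. Hence
$p\le1+2+3+1=7$.

\smallskip
3. Let $c\ge4$. Since $\mu(1,4)=2$, both $\mu(a,c)$ and $\mu(b,c)$ are
at most~$2$. If $a+b\ge6$ this gives $p\le1+2+2+2=7$. Otherwise $(a,b)$
is $(1,1)$ or $(1,3)$, and $\mu(a,b)=3$. But then $c\ge6$, so
$\mu(a,c)=m(c-1)\le1$ and $p\le1+3+1+2=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
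By Proposition~\ref{period} it is enough to prove the assertions for
$\Gamma\backslash\cD_L$.

Let $d\ge12$. Choose any solution of \eqref{abc}, replacing $(5,5,0)$
by $(3,5,4)$ if it occurs, and define $l$ by \eqref{vector}. Then
$1\le p\le7$ by Lemma~\ref{count} and Proposition~\ref{seven}. By
Propositions~\ref{cusp} and~\ref{ramification}, $F_l$ is a non-zero
cusp form of weight at most $19$ that vanishes on the ramification
divisor. Theorem~\ref{trick}(ii) shows that $\Gamma\backslash\cD_L$ is
of general type.

For $d=9$ take $(a,b,c)=(1,1,4)$, and for $d=11$ take $(1,3,4)$. In
both cases Lemma~\ref{count} gives $p=1+3+2+2=8$. So $F_l$ is a
non-zero element of $S_{20}(\Gamma,\det)$, and Theorem~\ref{trick}(i)
applies.
\end{proof}

\begin{thebibliography}{BKPS}

\bibitem[BBBF]{BBBF} I.~Barros, P.~Beri, E.~Brakkee, L.~Flapan,
\emph{Kodaira dimension of moduli spaces of hyperk\"ahler varieties.}
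arXiv:2212.12586.

\bibitem[Be]{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont
la premi\`ere classe de Chern est nulle.} J. Differential Geom.
\textbf{18} (1983), 755--782.

\bibitem[Bo]{Bo} R.E.~Borcherds, \emph{Automorphic forms on
$\Orth_{s+2,2}(\mathbb R)$ and infinite products.} Invent. Math.
\textbf{120} (1995), 161--213.

\bibitem[BKPS]{BKPS} R.E.~Borcherds, L.~Katzarkov, T.~Pantev,
N.I.~Shepherd-Barron, \emph{Families of K3 surfaces.} J. Algebraic
Geom. \textbf{7} (1998), 183--193.

\bibitem[Bl]{Bl} A.~Borel, \emph{Some metric properties of arithmetic
quotients of symmetric spaces and an extension theorem.}
J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[CE]{CE} H.~Cohn, N.~Elkies, \emph{New upper bounds on sphere
packings I.} Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem[E]{E} M.~Eichler, \emph{Quadratische Formen und orthogonale
Gruppen.} Springer, 1952.

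\bibitem[GHS1]{GHS1} V.~Gritsenko, K.~Hulek, G.K.~Sankaran, \emph{The
Kodaira dimension of the moduli of K3 surfaces.} Invent. Math.
\textbf{169} (2007), 519--567.

\bibitem[GHS2]{GHS2} V.~Gritsenko, K.~Hulek, G.K.~Sankaran,
\emph{Moduli spaces of irreducible symplectic manifolds.} Compos. Math.
\textbf{146} (2010), 404--434; arXiv:0802.2078.

\bibitem[GHS3]{GHS3} V.~Gritsenko, K.~Hulek, G.K.~Sankaran,
\emph{Moduli spaces of polarised symplectic O'Grady varieties and
Borcherds products.} J. Differential Geom. \textbf{88} (2011), 61--85.

\bibitem[GHS4]{GHS4} V.~Gritsenko, K.~Hulek, G.K.~Sankaran,
\emph{Moduli of K3 surfaces and irreducible symplectic manifolds.} In:
Handbook of Moduli, Vol.~I, International Press, 2013;
arXiv:1012.4155.

\bibitem[Ko]{Ko} S.~Kondo, \emph{On the Kodaira dimension of the moduli
space of K3 surfaces II.} Compositio Math. \textbf{116} (1999),
111--117.

\bibitem[Ma]{Ma} S.~Ma, \emph{Irregular cusps of orthogonal modular
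varieties.} Canad. J. Math. (2024), doi:10.4153/S0008414X24000129;
arXiv:2101.02950.

\bibitem[PS]{PS} A.~Peterson, G.K.~Sankaran, \emph{On some lattice
computations related to moduli problems.} With an appendix by
V.~Gritsenko. arXiv:1008.5027.

\bibitem[Se]{Se} J.-P.~Serre, \emph{A course in arithmetic.} Springer,
1973.

\bibitem[TVA]{TVA} S.~Tanimoto, A.~V\'arilly-Alvarado, \emph{Kodaira
dimension of moduli of special cubic fourfolds.} J. Reine Angew. Math.
\textbf{752} (2019), 265--300.

\bibitem[Vi]{Vi} E.~Viehweg, \emph{Quasi-projective moduli for
polarized manifolds.} Springer, 1995.

\end{thebibliography}

\end{document}
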